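# A short proof of exponential approach to the steady state in kinetic models with several thermal reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen, Esposito, Lebowitz, Marra and Mouhot proved that a kinetic Fokker–Planck equation and a BGK equation on the torus, coupled to reservoirs at different temperatures, relax exponentially in $L^1$ to a unique, spatially uniform steady state. We give a short, self-contained proof for both models at once. The spatial density satisfies a closed renewal equation whose kernel is an average of heat operators, and this reduces the theorem to one scalar inequality. The constants come out in closed form. The same argument also identifies the optimal exponential rate.

## 1. The theorem

Let $\Lambda=\mathbb R^d/L\mathbb Z^d$. We normalise the measure $dx$ on $\Lambda$ to have mass one. This multiplies densities by $L^d$ and changes neither the equations nor $L^1$ distances. Throughout, $\|\cdot\|$ is the $L^1$ norm in the relevant variables, and

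$$
m_\theta(v)=(2\pi\theta)^{-d/2}e^{-|v|^2/2\theta},\qquad G_\theta g=\theta\Delta_vg+\operatorname{div}_v(vg).
$$

Fix reservoir temperatures $T_1,\dots,T_k>0$, rates $\eta_1,\dots,\eta_k>0$, and constants $\alpha,\gamma\ge0$. We study

$$
\partial_tf+v\cdot\nabla_xf=\gamma\,G_{T(t)}f+\alpha\,(\rho\, m_{T(t)}-f)+\sum_{j=1}^k\eta_j\,(\rho\, m_{T_j}-f), \tag{1}
$$

where

$$
\rho_t(x)=\int f_t(x,v)\,dv,\qquad T(t)=\frac1d\iint|v|^2f_t\,dx\,dv .
$$

The Fokker–Planck model of [1] is the case $(\gamma,\alpha)=(1,0)$. The BGK model of [1] is the case $\gamma=0$, with its gain term normalised to conserve mass.

A *solution* is a weakly continuous family $(f_t)_{t\ge0}$ of probability densities, with $T(0)<\infty$ and $T$ locally integrable, that satisfies (1) in the sense of distributions. A *steady state* is a solution that does not depend on $t$.

Put

$$
\eta=\sum_{j=1}^k\eta_j,\qquad T_\infty=\frac1\eta\sum_{j=1}^k\eta_jT_j,\qquad \eta_0=\alpha,\qquad \lambda=\alpha+\eta,\qquad \kappa=\frac{2\pi^2}{L^2}.
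$$

Let $\theta_0(\tau)=T_\infty$ and $\theta_j(\tau)=T_\infty+e^{-2\gamma\tau}(T_j-T_\infty)$ for $1\le j\le k$. Define the probability density

$$
f_\infty(v)=\sum_{j=0}^k\eta_j\int_0^\infty e^{-\lambda\tau}\,m_{\theta_j(\tau)}(v)\,d\tau. \tag{2}
$$

**Theorem 1.** *The density $f_\infty$ is the only steady state of (1). Every solution satisfies, for all $t\ge0$,*

$$
\|f_t-f_\infty\|\le\Big(\frac{5\sqrt d\,\lambda}{c}+3dD\Big)e^{-ct}, \tag{3}
$$

*where*

$$
c=\frac16\sum_{j=1}^k\eta_j\Big(1-e^{-\kappa T_j/(\lambda+\gamma)^2}\Big),\qquad D=\Big|\frac{T(0)}{T_\infty}-1\Big|.
$$

This contains both main results of [1]: Theorem 1.2 (every steady state is spatially uniform) and Theorem 1.3 (exponential convergence with computable constants).

Formula (2) agrees with the steady states found there. For $\gamma=0$ it reads $f_\infty=\lambda^{-1}(\alpha m_{T_\infty}+\sum_{j\ge1}\eta_jm_{T_j})$, which is [1, Lemma 2.1], stated there for $\alpha=1$. For $(\gamma,\alpha)=(1,0)$ and $T_j\ne T_\infty$, substitute $\theta=\theta_j(\tau)$. The $j$-th term becomes the mixture of the $m_\theta$, for $\theta$ between $T_j$ and $T_\infty$, with weight

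$$
\frac{\eta_j\,|\theta-T_\infty|^{\eta/2-1}}{2\,|T_j-T_\infty|^{\eta/2}}\,d\theta .
$$

For $k=2$ this is [1, Theorem 2.2].

## 2. Previous work and what is new

The only earlier proof of the full theorem that I know is that of Carlen, Esposito, Lebowitz, Marra and Mouhot [1]. It has five stages:

1. Find the steady state from an ansatz.
2. Compute the joint position–velocity kernel of a degenerate diffusion, and bound its conditional densities above and below.
3. Combine these bounds with a conditioning lemma to get a Doeblin estimate.
4. Iterate, using a time-inhomogeneous form of Doeblin's theorem.
5. Compare with the time-homogeneous process by a perturbation argument, which uses $\Delta_vf_\infty\in L^1$.

The details are given for the Fokker–Planck model with two reservoirs, with the kernel computed in dimension one. The resulting rate is exponentially small in $L^2$.

There are several results for neighbouring models. Cañizo, Cao, Evans and Yoldaş [2] give a short Doeblin proof for the linear BGK equation at one fixed temperature. Achleitner, Arnold and Carlen [3] treat that equation by hypocoercivity. Dietert, Evans and Holding [4] obtain Wasserstein convergence, at a rate of order $L^{-2}$, for the linear Fokker–Planck equation without reservoirs. Evans and Medina [5] and Evans and Pilakoutas [6] treat spatially varying thermostats with weak nonlinearity, using Doeblin–Harris theory.

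**What is new** is a proof of Theorem 1 that dispenses with these five stages. It needs no lower bound on transition kernels, no coupling, no ergodic theorem and no hypocoercive functional. Its tools are Duhamel's formula, the explicit Ornstein–Uhlenbeck process and Parseval's identity. One computation covers both models and all $d$ and $k$, and gives a rate of order $L^{-2}$. Section 4, which is not needed for Theorem 1, determines the optimal rate and shows that this order is correct.

**Borrowed ideas.** The temperature identity (4), reproved below, is [1, Lemma 1.1]. The last-collision picture behind (2) appears as a heuristic in [1, Section 2].

Closing an equation on the spatial density is an old device, going back to Peierls' integral equation in transport theory. It is used mode by mode in Landau damping [7, 8] and for a single-temperature BGK equation in [9], and in stationary form in [10]. The related Wild sums give heat-equation asymptotics on the whole space in [11]. Here we use it directly in $L^1(\Lambda)$, so no regularity is needed to sum over modes.

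The Fourier bound on a wrapped Gaussian in Step 2 is classical, and a version appears in [4]. The change of norm in that step is standard in semigroup theory. No result from any of these papers is assumed.

## 3. Proof of Theorem 1

Note that $0<c<\eta/6\le\lambda/6$.

### Step 1. Duhamel's formula

Multiply (1) by $|v|^2/d$ and integrate. The transport, Fokker–Planck and BGK terms each contribute zero. Hence $T'=\eta(T_\infty-T)$, and

$$
T(t)=T_\infty+e^{-\eta t}\,(T(0)-T_\infty). \tag{4}
$$

Let $S_{s,t}$ be the solution operator, from time $s$ to time $t$, of the linear equation $\partial_tg+v\cdot\nabla_xg=\gamma G_{T(t)}g$. It transports mass along the paths $dX=V\,dt$, $dV=-\gamma V\,dt+\sqrt{2\gamma T(t)}\,dW$, where $W$ is a standard Brownian motion. In particular it preserves probability densities and does not increase $L^1$ norms. With $\ell(\tau)=\int_0^\tau e^{-\gamma r}dr$, the path that starts from $(x,v)$ at time $s$ is at time $t$ at

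$$
\begin{aligned}
X&=x+\ell(t-s)\,v+\int_s^t\ell(t-r)\sqrt{2\gamma T(r)}\,dW_r,\\
V&=e^{-\gamma(t-s)}v+\int_s^te^{-\gamma(t-r)}\sqrt{2\gamma T(r)}\,dW_r .
\end{aligned}\tag{5}
$$

If $v$ is drawn from $m_\theta$, then $(X-x,V)$ is a centred Gaussian vector whose law does not depend on $x$. Let $H_a=e^{a\Delta_x/2}$ be the heat operator on $\Lambda$, that is, convolution with the centred Gaussian of covariance $aI$. Reading off the two variances from (5), we get, for every $u\in L^1(\Lambda)$,

$$
\int S_{s,t}(u\,m_\theta)\,dv=H_au,\qquad a=\theta\,\ell(t-s)^2+2\gamma\int_s^t\ell(t-r)^2\,T(r)\,dr, \tag{6}
$$

$$
S_{s,t}\,m_\theta=m_b,\qquad b=\theta\,e^{-2\gamma(t-s)}+2\gamma\int_s^te^{-2\gamma(t-r)}\,T(r)\,dr. \tag{7}
$$

In (7) we used that when $x$ is uniform on $\Lambda$, the position $X$ is uniform and independent of $V$.

Regard the BGK term as reservoir number $0$: set $T_0(s)=T(s)$, and $T_j(s)=T_j$ for $j\ge1$. Write $a_j(s,t)$ and $b_j(s,t)$ for the values of $a$ and $b$ when $\theta=T_j(s)$. Duhamel's formula for (1) is

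$$
f_t=e^{-\lambda t}S_{0,t}f_0+\sum_{j=0}^k\eta_j\int_0^te^{-\lambda(t-s)}\,S_{s,t}\big(\rho_s\,m_{T_j(s)}\big)\,ds. \tag{8}
$$

(For distributional solutions, (4) follows by testing with $|v|^2$. Formula (8) follows by testing on $[0,t]$ with $(s,x,v)\mapsto e^{\lambda s}\,\mathbb E\,\varphi(X,V)$, where $\varphi\in C_c^\infty$. In both cases one first cuts off large $v$, then removes the cutoff using $T\in L^1_{\rm loc}$.)

### Step 2. A norm in which the heat flow contracts

We claim that $\|H_au\|\le2\sqrt d\,e^{-\kappa a}\|u\|$ for all $a\ge0$ and all $u\in L^1(\Lambda)$ of mean zero.

Put $q=e^{-\kappa a}$. If $4dq^2\ge1$, the claim follows from $\|H_au\|\le\|u\|$. Otherwise write $H_au=(h_a-1)*u$, where the heat kernel $h_a$ has Fourier coefficients $q^{|n|^2}$, $n\in\mathbb Z^d$. By Cauchy–Schwarz and Parseval,

$$
\|h_a-1\|^2\le\Big(\sum_{n\in\mathbb Z}q^{2n^2}\Big)^d-1\le\Big(1+\frac{2q^2}{1-q^2}\Big)^d-1\le e^{8dq^2/3}-1\le4dq^2 .
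$$

The last step uses $e^z-1\le 3z/2$ for $0\le z\le2/3$. This proves the claim.

On functions of mean zero, define the norm $N(u)=\sup_{a\ge0}e^{\kappa a}\|H_au\|$. The claim and the identity $H_{a'}H_a=H_{a'+a}$ give

$$
\|u\|\le N(u)\le2\sqrt d\,\|u\|,\qquad N(H_au)\le e^{-\kappa a}N(u). \tag{9}
$$

### Step 3. The density becomes uniform

Integrate (8) in $v$ and use (6). Then subtract the identity $1=e^{-\lambda t}+\lambda\int_0^te^{-\lambda(t-s)}ds$. With the probability density $\sigma_t=\int S_{0,t}f_0\,dv$, we obtain the closed equation

$$
\rho_t-1=e^{-\lambda t}(\sigma_t-1)+\sum_{j=0}^k\eta_j\int_0^te^{-\lambda(t-s)}\,H_{a_j(s,t)}(\rho_s-1)\,ds. \tag{10}
$$

By (9), the function $y(t)=N(\rho_t-1)$ is bounded by $4\sqrt d$ and satisfies

$$
y(t)\le4\sqrt d\,e^{-\lambda t}+\int_0^te^{-\lambda(t-s)}\Big[\sum_{j=0}^k\eta_j\,e^{-\kappa a_j(s,t)}\Big]\,y(s)\,ds. \tag{11}
$$

The bracket is always at most $\lambda$. If $t-s\ge1/\lambda$, then $\ell(t-s)\ge1/(\lambda+\gamma)$, because $1-e^{-z}\ge z/(1+z)$ for $z\ge0$. In that case (6) gives $a_j(s,t)\ge T_j/(\lambda+\gamma)^2$ for $j\ge1$, so the bracket is at most $\lambda-6c$.

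Fix $t_1>0$ and let $M=\sup_{t\le t_1}e^{ct}y(t)$, which is finite. Multiplying (11) by $e^{ct}$ and using $6/e>2$, we find

$$
M\le4\sqrt d+M\int_0^\infty e^{-(\lambda-c)\tau}\big(\lambda-6c\,\mathbf 1_{\{\tau\ge1/\lambda\}}\big)\,d\tau\le4\sqrt d+\frac{\lambda-2c}{\lambda-c}\,M .
$$

Solve for $M$. Since $t_1$ is arbitrary,

$$
\|\rho_t-1\|\le y(t)\le4\sqrt d\;\frac{\lambda-c}{c}\,e^{-ct}\qquad(t\ge0). \tag{12}
$$

### Step 4. From the density to $f$

For $0<b\le b'$ we have, pointwise, $m_{b'}\ge(b/b')^{d/2}m_b\ge\big(1-d(1-b/b')\big)m_b$. Since $\|m_b-m_{b'}\|=2\int(m_b-m_{b'})_+\,dv$, it follows that

$$
\|m_b-m_{b'}\|\le2d\,\frac{|b-b'|}{\max(b,b')}\qquad\text{for all }b,b'>0.
$$

Replacing the function $T(\cdot)$ by the constant $T_\infty$ turns $b_j(s,t)$ into $\theta_j(t-s)$. By (4), $|T(r)-T_\infty|\le De^{-\eta s}T_\infty$ for $r\ge s$. The coefficients in (7) are nonnegative, so $|b_j(s,t)-\theta_j(t-s)|\le De^{-\eta s}\theta_j(t-s)$. Writing $\rho_s=(\rho_s-1)+1$ and using (7), we conclude that

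$$
\big\|S_{s,t}\big(\rho_s\,m_{T_j(s)}\big)-m_{\theta_j(t-s)}\big\|\le\|\rho_s-1\|+2dD\,e^{-\eta s}.
$$

Now subtract (2) from (8), with $\tau=t-s$. The first term of (8) and the part $\tau>t$ of (2) each have mass $e^{-\lambda t}$. Therefore

$$
\|f_t-f_\infty\|\le2e^{-\lambda t}+\lambda\int_0^te^{-\lambda(t-s)}\big(\|\rho_s-1\|+2dD\,e^{-\eta s}\big)\,ds. \tag{13}
$$

By (12) and $c<\eta$, the right side is at most

$$
\Big(2+\frac{4\sqrt d\,\lambda}{c}+\frac{2dD\,\lambda}{\lambda-c}\Big)e^{-ct}.
$$

Since $c<\lambda/6$, this proves (3).

### Step 5. The steady state

The temperature of $f_\infty$ is $T_\infty$, because $\sum_{j=0}^k\eta_j\theta_j(\tau)=\lambda T_\infty$ for all $\tau$. By (7) with $T\equiv T_\infty$, we have $\partial_\tau m_{\theta_j(\tau)}=\gamma G_{T_\infty}m_{\theta_j(\tau)}$. Applying $\gamma G_{T_\infty}$ to (2) and integrating by parts in $\tau$ gives

$$
\gamma G_{T_\infty}f_\infty=\lambda f_\infty-\alpha\, m_{T_\infty}-\sum_{j=1}^k\eta_j\,m_{T_j}.
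$$

Thus $f_\infty$ is a steady state. If $f_*$ is any steady state, apply (3) to $f_t\equiv f_*$ and let $t\to\infty$ to get $f_*=f_\infty$. ∎

## 4. Complement: the optimal rate

Step 3 used only a crude lower bound for $a_j$. Keeping its exact value gives the best exponent. Define

$$
A_j(\tau)=\theta_j(0)\,\ell(\tau)^2+2\gamma T_\infty\int_0^\tau\ell(r)^2\,dr,
$$

$$
K(\tau)=e^{-\lambda\tau}\sum_{j=0}^k\eta_j\,e^{-\kappa A_j(\tau)},\qquad \Phi(z)=\int_0^\infty e^{z\tau}K(\tau)\,d\tau .
$$

The function $\Phi$ is continuous and strictly increasing on $[0,\lambda)$, and $\Phi(0)<1$. Set

$$
c_*=\sup\{z\in[0,\eta):\Phi(z)<1\}.
$$

**Theorem 2.** *The number $c_*$ is the supremum of those $z$ for which every solution of (1) satisfies $\|f_t-f_\infty\|=O(e^{-zt})$. As $L\to\infty$ with the other parameters fixed,*

$$
c_*\sim\frac{4\pi^2\,T_\infty}{(\lambda+\gamma)\,L^2}.
$$

**Proof.** *Every rate below $c_*$ holds.* Let $0<z<c_*$. By dominated convergence, there is $\varepsilon\in(0,1)$ such that replacing each $A_j$ by $(1-\varepsilon)A_j$ changes $\Phi(z)$ into a number $\beta<1$. By (4), after shifting the origin of time we may assume $T(t)\ge(1-\varepsilon)T_\infty$ for all $t\ge0$. Then $a_j(s,t)\ge(1-\varepsilon)A_j(t-s)$.

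For $M=\sup_{t\le t_1}e^{zt}y(t)$, inequality (11) now gives $M\le4\sqrt d+\beta M$. Hence $\|\rho_t-1\|=O(e^{-zt})$. Since $z<\eta\le\lambda$, (13) gives $\|f_t-f_\infty\|=O(e^{-zt})$.

*No rate above $c_*$ holds.* First note that every probability density $f_0$ of finite energy is the initial value of a solution. Define $T$ by (4). Let $f_t$ be the law of the particle that starts with law $f_0$, follows (5), and has its velocity redrawn from $m_{T_j(t)}$ at rate $\eta_j$, for $0\le j\le k$. The temperature $E$ of $f_t$ solves

$$
E'=(2\gamma+\alpha)(T-E)+\eta(T_\infty-E),\qquad E(0)=T(0).
$$

So $E=T$, and $f$ solves (1). Now suppose that every solution converges at some rate $z>c_*$.

If $c_*<\eta$, then $\Phi(c_*)=1$. Take $f_0=(1+\cos(2\pi x_1/L))\,m_{T_\infty}$, so that $T\equiv T_\infty$ and $a_j(s,t)=A_j(t-s)$. By (10) and (6), the function $\psi(t)=\int\rho_t(x)\cos(2\pi x_1/L)\,dx$ satisfies

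$$
\psi(t)=\tfrac12e^{-\lambda t-\kappa A_0(t)}+\int_0^tK(t-s)\,\psi(s)\,ds .
$$

Since $|\psi(t)|\le\|f_t-f_\infty\|=O(e^{-zt})$, we may multiply by $e^{c_*t}$ and integrate over $(0,\infty)$. The two terms containing $\psi$ cancel, because $\Phi(c_*)=1$. The remaining term is strictly positive, a contradiction.

If $c_*=\eta$, take $f_0=m_{2T_\infty}$, so that $\rho_t\equiv1$. By (7) and (8), $f_t$ is a mixture of Maxwellians of temperature at most $\max(2T_\infty,T_1,\dots,T_k)$. Each of its velocity moments is therefore bounded in time. For every $p>1$, (4) and Hölder's inequality give

$$
d\,T_\infty e^{-\eta t}=\iint|v|^2(f_t-f_\infty)\,dx\,dv\le C_p\,\|f_t-f_\infty\|^{1-1/p}.
$$

Hence $z(1-1/p)\le\eta$ for all $p>1$, which contradicts $z>\eta$.

*Large $L$.* We have $\sum_{j=0}^k\eta_jA_j=\lambda A_0$. Also $A_0'=2T_\infty\ell$, because $\ell'+\gamma\ell=1$. For fixed $\zeta>0$, dominated convergence gives

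$$
\lim_{\kappa\to0}\frac{\Phi(\kappa\zeta)-1}{\kappa}=\lambda\int_0^\infty e^{-\lambda\tau}\big(\zeta\tau-A_0(\tau)\big)\,d\tau=\frac1\lambda\Big(\zeta-\frac{2T_\infty}{\lambda+\gamma}\Big).
$$

Since $\Phi$ is increasing, $c_*/\kappa\to2T_\infty/(\lambda+\gamma)$. ∎
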